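\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cf}{\sqsubseteq}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}

\title{Tight bounds for 4-block integer programs with large entries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{4-block program} has constraints $Bx+\sum_{i=1}^n C_iy_i=a$ and $A_ix+D_iy_i=b_i$ for $i=1,\dots,n$, where all blocks are $k\times k$ integer matrices. Let $\Delta$ bound the entries of the blocks $D_i$, let $\Gamma$ bound those of the blocks $C_i$, and allow $A_i$ and $B$ to be arbitrary. Cslovjecsek, Kouteck\'y, Lassota, Pilipczuk, and Polak gave fixed-parameter algorithms for two special cases with large entries. The general problem was recently shown to be fixed-parameter tractable, with parameter dependence $2^{(k\max(\Delta,\Gamma))^{\Oh(k^2)}}$. We prove the following.
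\begin{itemize}
\item A separable convex function can be minimized over a 4-block program in time
$2^{(k\Delta)^{\Oh(k)}}\cdot\Gamma^{\Oh(k^2)}\cdot n\cdot L^{\Oh(1)}$, where $L$ bounds the bitsize of a single number. For fixed $k$, the dependence on $\Gamma$ thus drops from exponential to polynomial.
\item Under the Exponential Time Hypothesis, the factor $2^{(k\Delta)^{\Oh(k)}}$ is optimal, already for two-stage stochastic programs with one global variable.
\end{itemize}
The algorithm rests on an exchange argument. Once the optimal $x$ is known modulo a moderately large number, it satisfies the cuts given by a Lagrangian relaxation, even if that relaxation is far from tight.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study \emph{4-block programs}, that is, integer programs of the form
\begin{equation}\label{eq:form}\tag{$\diamondsuit$}
\begin{aligned}
\text{minimize}\quad & f_0(x)+\textstyle\sum_{i=1}^n f_i(y_i)\\
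\text{subject to}\quad & Bx+\textstyle\sum_{i=1}^n C_iy_i=a,\\
& A_ix+D_iy_i=b_i\qquad\text{for } i=1,\dots,n,
\end{aligned}
\end{equation}
where every variable is integral and has finite lower and upper bounds. The $p$ variables $x$ are \emph{global}, and the $r$ equations with right-hand side $a$ are \emph{linking}. The $k$ variables $y_i$, together with their $k$ \emph{local} constraints, form the $i$th \emph{brick}. A program without linking constraints is \emph{two-stage stochastic}, and a program without global variables is \emph{$n$-fold}.

The objective is a sum of integer-valued convex functions of one variable, given by evaluation oracles. We let $L$ bound the bitsize of $n$, of every number in the input, and of every value these functions take within the bounds. We write $\|P\|$ for the total bitsize of a program $P$. We assume $k\ge2$ and $p,r\ge1$, and we let $\Delta\geq 1$ and $\Gamma\geq 1$ be integers bounding the absolute values of the entries of the blocks $D_i$ and $C_i$, respectively. Nothing is assumed about the entries of $A_i$ and $B$. In this section we also assume $p,r\le k$.

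Cslovjecsek, Kouteck\'y, Lassota, Pilipczuk, and Polak~\cite{CKLPP} asked which blocks may contain large entries. They showed that two problems are fixed-parameter tractable in $k$ and $\Delta$: feasibility of two-stage stochastic programs, and linear optimization over $n$-fold programs that are \emph{uniform}, meaning $C_1=\dots=C_n$. Eisenbrand and Rothvoss~\cite{ER} extended the first result to linear optimization. Ligthart~\cite{Lig} extended both to separable convex objectives, with parameter dependence $2^{(k\Delta)^{\Oh(k)}}$ for the first and $2^{(k\Delta)^{\Oh(k^2)}}$ for the second.

For general 4-block programs, only XP algorithms were known for a long time~\cite{HKW,LL}. In September 2026, fixed-parameter tractability was proved independently by Jansen, Ohnesorge, and Wambsganz~\cite{JOW} and by Kouteck\'y, Lassota, and Ligthart~\cite{KLL}. The latter paper gives an algorithm that is near-linear in $n$, with parameter dependence
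\[
2^{(k\max(\Delta,\Gamma))^{\Oh(k^2)}}.
\]
Both algorithms pay for the linking constraints as if they were local: exponentially in their entries and doubly exponentially in their number. On the side of lower bounds, Jansen, Klein, and Lassota~\cite{JKL} showed that a dependence of $2^{2^{\Omega(k)}}$ is necessary under the Exponential Time Hypothesis (ETH).

\paragraph{Our contribution.} We show that linking constraints are much cheaper than local ones, and we determine the cost of the local ones.

\begin{theorem}\label{thm:intro}
A program of the form \eqref{eq:form} with $p,r\le k$ can be solved deterministically in time
\[
2^{(k\Delta)^{\Oh(k)}}\cdot\Gamma^{\Oh(k^2)}\cdot n\cdot L^{\Oh(1)}.
\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Unless ETH fails, there is no algorithm with running time $2^{(k\Delta)^{k/200}}\cdot\|P\|^{\Oh(1)}$ for the feasibility of two-stage stochastic programs $P$ that have one global variable and all matrix entries bounded by $\Delta$ in absolute value. This holds for every fixed $\Delta\ge1$, and also for every fixed $k\ge19$.
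\end{theorem}

So when $\Gamma\le\Delta$, the optimal parameter dependence for 4-block programming is $2^{(k\Delta)^{\Theta(k)}}$. For $\Delta=1$, the previous bounds were $2^{2^{\Omega(k)}}$ and $2^{2^{\Oh(k^2\log k)}}$, and the answer is $2^{2^{\Theta(k\log k)}}$. The precise form of the upper bound, Theorem~\ref{thm:main}, is doubly exponential only in the dimension of the diagonal blocks. It is singly exponential in $p$ and $r$.

Theorem~\ref{thm:intro} also identifies how each kind of block affects the running time for fixed $k$. The entries of $A_i$ and $B$ enter through their bitsize. The entries of $D_i$ enter exponentially, as they must by Theorem~\ref{thm:lower}. The entries of $C_i$ enter polynomially, and this cannot be replaced by their bitsize unless $\mathsf{P}=\mathsf{NP}$, because they can encode \textsc{Subset Sum}~\cite{CKLPP}.

In the uniform case the dependence on $\Gamma$ disappears. This gives a common generalization of the two main theorems of~\cite{CKLPP}, and improves Ligthart's bound for uniform $n$-fold programs.

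\begin{corollary}
If $C_1=\dots=C_n=C$, then \eqref{eq:form} can be solved in time $2^{(k\Delta)^{\Oh(k)}}\cdot n\cdot L^{\Oh(1)}$, whatever the entries of $A_i$, $B$, and $C$.
\end{corollary}
\begin{proof}
Introduce global variables $x'$ and use $\sum_i y_i-x'=0$ as the linking constraints. Impose $Bx+Cx'=a$ as the local constraints of a new brick whose diagonal block is zero. Now $\Gamma=1$, and Theorem~\ref{thm:intro} applies with $2k$ in place of $k$.
\end{proof}

For linear objectives the bounds on the variables may be infinite, as in~\cite{CKLPP}. Unboundedness is then detected by linear programming and one feasibility test, and otherwise standard estimates supply finite bounds of polynomial bitsize. The factor $n\cdot L^{\Oh(1)}$ becomes $\|P\|^{\Oh(1)}$, so we do not reproduce the exactly linear time of the feasibility algorithm in~\cite{CKLPP}. We also do not treat comparison oracles, bricks with many variables, or deeper block structures, all of which are covered in~\cite{KLL}.

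\paragraph{The exponent of $\Gamma$.} One would like to replace $\Gamma^{\Oh(k^2)}$ by $\Gamma^{\Oh(k)}$, which would be optimal under ETH. Indeed, \textsc{Subset Sum} on $m$ numbers of $\Oh(m)$ bits then requires time $2^{\Omega(m)}$, by sparsification~\cite{IPZ} and the textbook reduction. Writing the numbers with $k$ digits, with one linking constraint per digit and global variables for the carries, gives a program with $\Delta=1$ and $\Gamma^k=2^{\Oh(m)}$. We could not close this gap. For programs with neither local constraints nor global variables, the quadratic exponent of Eisenbrand and Weismantel~\cite{EW} was made linear only very recently, by Chen, Mao, and Zhang~\cite{CMZ}. We leave open whether the same is possible for 4-block programs.

\section{Overview}\label{sec:overview}

Let $v(x)$ be the optimum of \eqref{eq:form} when $x$ is fixed. Following~\cite{CKLPP,Lig}, the algorithms of~\cite{JOW,KLL} guess $x$ modulo a number so divisible that $v$ becomes convex on each residue class. This number is a common multiple of all periods that the linking constraints might create, which makes it exponential in $\Gamma$. We never make $v$ convex.

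\paragraph{Relaxing the linking constraints.} Move the linking constraints into the objective with a multiplier $\lambda$, and let $\ell_\lambda(x)$ be the optimum of the resulting program for fixed $x$. The bricks are now independent. So $\ell_\lambda$ has subgradients on residue classes modulo a number $M$ that depends only on $k$ and $\Delta$. However, the gap between $v(x)$ and $\max_\lambda\ell_\lambda(x)$ can be arbitrarily large, and minimizing the relaxation need not give the optimal point $x^\star$.

\paragraph{The cuts are still valid.} Our main structural result is the Cut Lemma (Lemma~\ref{lem:cut}). It gives a number $N$, polynomial in $\Gamma$, with the following property. Suppose $x\ne x^\star$ is congruent to $x^\star$ modulo $NM$, the multiplier $\lambda$ is optimal at $x$, and $g$ is a subgradient of $\ell_\lambda$ at $x$. Then $\sca{g}{x^\star-x}<0$.

To see why, take an optimal solution $(x^\star,y^\star)$, and a minimizer $y$ of the relaxation at $x$ that nearly satisfies the linking constraints. Cut the difference between $(x^\star,y^\star)$ and $(x,y)$ into $N$ steps. Each step changes $x$ by $(x^\star-x)/N$ and respects the local constraints. We can arrange that each step barely affects the linking constraints. By the Steinitz lemma, the effects of some nonempty set of steps then cancel exactly. Undoing these steps at $(x^\star,y^\star)$ must increase the cost, so performing them at $(x,y)$ decreases it. Hence $\ell_\lambda$ decreases on the way from $x$ towards $x^\star$.

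We have no control over how many steps are used. This does no harm, because $\ell_\lambda$ is convex on the whole class modulo $M$. That is why we can use one number $N$ in place of a common multiple of $1,\dots,N$.

\paragraph{The algorithm.} We guess $x^\star$ modulo $NM$ and run a cutting-plane method on this class. The point $x^\star$ cannot be cut off before it is queried, so it is among the few queried points. For each of them we solve the remaining $n$-fold program, and we return the best solution.

\paragraph{The lower bound.} As in~\cite{CKLPP}, a truth assignment is encoded by the residues of $x$ modulo small primes. The new ingredient is a gadget with $\Oh(k)$ variables and entries at most $\Delta$ that multiplies by any prescribed number up to $(k\Delta)^{\Omega(k)}$. It uses a Hadamard matrix to multiply $\Theta(k)$ variables by $\Theta(k\Delta)$ at once.

\section{Preliminaries}

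Unless stated otherwise, $\|\cdot\|$ is the maximum norm of a vector.

\paragraph{Conformal order.} We write $w\cf u$ if $w_ju_j\ge0$ and $|w_j|\le|u_j|$ for all $j$. A \emph{conformal decomposition} of $u$ is a representation $u=u_1+\dots+u_m$ by integer vectors $u_j\cf u$. The sum of any subset of its terms is again $\cf u$.

A function $f\colon\Z^t\to\R\cup\{\infty\}$ is \emph{separable convex} if it is a sum of univariate functions, each of which is finite exactly on an interval and has nondecreasing increments there. If $f(y)$ and $f(y')$ are finite, then checking each coordinate gives
\begin{equation}\label{eq:exch}
f(y+w)+f(y'-w)\le f(y)+f(y')\qquad\text{for every integer vector } w\cf y'-y.
\end{equation}
By induction, every conformal decomposition $y'-y=\sum_j u_j$ satisfies
\begin{equation}\label{eq:super}
\textstyle\sum_j\bigl(f(y+u_j)-f(y)\bigr)\le f(y')-f(y).
\end{equation}

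\paragraph{Graver bases.} The \emph{Graver elements} of an integer matrix are the $\cf$-minimal nonzero integer vectors in its kernel. Every integer kernel vector has a conformal decomposition into Graver elements. For a matrix with $k$ rows and entries bounded by $\Delta$, they have $\ell_1$-norm at most $(2k\Delta+1)^k$~\cite[Lemma~2]{EHK}. A Graver element of a block-diagonal matrix is supported on one block.

\paragraph{Zero sums.} The Steinitz lemma, in the form of~\cite{GS}, says that vectors in $\R^r$ of norm at most $\beta$ with sum zero can be ordered so that all prefix sums have norm at most $r\beta$. We use it as in~\cite{EW}.

\begin{lemma}\label{lem:zero}
Let $\beta$ be a positive integer. Suppose that $c_1,\dots,c_m\in\Z^r$ and their sum all have norm at most $\beta$. If $m\ge(2r\beta+1)^r$, then $\sum_{j\in J}c_j=0$ for some nonempty $J\subseteq\{1,\dots,m\}$.
\end{lemma}
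\begin{proof}
Add $c_0=-\sum_j c_j$ and order the $m+1$ vectors by the Steinitz lemma. Two of the $m+1$ nonempty prefixes have the same sum. The segment between them and its complement are both nonempty and sum to zero, and one of them avoids $c_0$.
\end{proof}

\paragraph{Algorithms.} We use two classical results. An integer linear program with $d$ variables and encoding length $\sigma$ can be solved in time $(d+1)^{\Oh(d)}\sigma^{\Oh(1)}$~\cite{Kannan}. A feasible and bounded linear program given by a separation oracle can be solved in oracle-polynomial time in its dimension and the bitsize of one inequality. Within the same time one finds a basic optimal dual solution supported on inequalities returned by the oracle~\cite[Sections~6.4 and~6.5]{GLS}.

\section{4-block integer programming}

The following statement implies Theorem~\ref{thm:intro}, and we prove it in this section. Here $p$ and $r$ need not be bounded by $k$.

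\begin{theorem}\label{thm:main}
Let $\gamma=\Gamma(2k\Delta+1)^k$. Given a program of the form \eqref{eq:form}, one can find an optimal solution, or conclude that there is no solution, in time
\[
2^{p\cdot(k\Delta)^{\Oh(k)}}\cdot(p+1)^{\Oh(p)}\cdot(r\gamma)^{\Oh(r(p+r))}\cdot n\cdot L^{\Oh(1)}.
\]
\end{theorem}

Factors polynomial in $p$, $r$, and $k$ are absorbed by this bound, and we suppress them below.

\subsection{A normal form}

Let $R\ge2$ be an integer bounding the absolute values of the bounds on $x$. We modify the program in three steps, padding each new brick with zeros.

First, multiply the objective by $(2R+1)^p$ and add $\sum_{j=1}^p(2R+1)^{j-1}x_j$. Every optimal solution of the new program is optimal for the old one, and all of them have the same global part.

Second, for each $x_j$ add a brick with one variable, constrained to equal $x_j$, and move the bounds and the cost of $x_j$ to this variable. For each row $j$ of $B$ add a brick with one variable, constrained to equal $(Bx)_j$. Give it cost zero and sufficiently wide bounds, and use it in place of $(Bx)_j$ in the linking constraint. Now $B=0$, $f_0=0$, and $x$ ranges over $\Z^p$.

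Third, as in~\cite{Lig}, add a slack variable $s$ of cost $\Lambda|s|$ to every constraint. Here $\Lambda$ exceeds the difference of any two objective values within the bounds. The slack of a local constraint is unbounded and belongs to the brick of that constraint. The slack of a linking constraint forms a new brick, with bounds wide enough to compensate for any values of the other bounded variables.

If the input program is feasible, then all slacks vanish in every optimal solution of the modified one. We may therefore assume feasibility in the correctness proof. The algorithm runs in the same time in either case, and we report infeasibility if the solution it returns has a nonzero slack.

We reuse the notation for the modified program. Each brick now has $k$ constraints and $2k$ variables, $\Delta$ and $\Gamma$ are unchanged, and $n$ and $L$ have grown only by suppressed factors. Put $y=(y_1,\dots,y_n)$ and $f(y)=\sum_i f_i(y_i)$, with value $\infty$ outside the bounds. Let $C=[C_1\ \cdots\ C_n]$, let $D$ be the block-diagonal matrix with blocks $D_i$, and obtain $A$ and $b$ by stacking the $A_i$ and the $b_i$. Define
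\[
Y(x)=\{y\in\Z^{2kn} : Ax+Dy=b,\ f(y)<\infty\}.
\]
The task is to minimize $f(y)$ subject to $x\in\Z^p$, $y\in Y(x)$, and $Cy=a$. The following properties hold.
\begin{enumerate}
\item[(N1)] For every $i$ and $e\in\Z^k$, the set of all $y_i$ with $D_iy_i=e$ and $f_i(y_i)<\infty$ is finite and nonempty.
\item[(N2)] For every $x\in\Z^p$ there is $y\in Y(x)$ with $Cy=a$.
\item[(N3)] All optimal solutions have the same global part $x^\star$, and $\|x^\star\|\le R$.
\end{enumerate}
Note that $\|Cv\|\le\gamma$ for every Graver element $v$ of $D$. We fix the constants
\[
M_0=2k\cdot\bigl((k\Delta)^k\bigr)!,\qquad M=2kM_0,\qquad \beta=2r^3\gamma,\qquad N=(2r\beta+1)^r.
\]
Thus $M=2^{(k\Delta)^{\Oh(k)}}$ and $N=(r\gamma)^{\Oh(r)}$.

\subsection{Convexity of bricks}

The two lemmas of this subsection are essentially due to Ligthart~\cite{Lig}. We include short proofs of the forms we need.

\begin{lemma}[Splitting Lemma]\label{lem:split}
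Let $m\ge1$, let $e$ be a vector with entries divisible by $M_0$, and let $u$ be an integer vector with $Du=me$. Then there is a conformal decomposition $u=u_1+\dots+u_m$ with $Du_j=e$ for all $j$. The same holds for each $D_i$ in place of $D$.
\end{lemma}
\begin{proof}
It suffices to treat one block $D_i$. By negating columns, assume $u\ge0$. Let $Q=\{v\in\R^{2k}_{\ge0} : D_iv=e/(2k)\}$. Every nonzero subdeterminant of $D_i$ has absolute value at most $(k\Delta)^k$, and so divides all entries of $e/(2k)$. By Cramer's rule, the vertices of $Q$ are integral.

The point $u/(2km)$ lies in $Q$. By Carath\'eodory's theorem, $u\ge\sum_l\mu_lv_l$ for at most $2k+1$ vertices $v_l$ of $Q$ and reals $\mu_l\ge0$ with sum $2km$. Then $\sum_l\lfloor\mu_l\rfloor\ge2k(m-1)$. So there are $2k(m-1)$ vertices, with repetitions, whose sum is at most $u$. Divide them into $m-1$ groups of size $2k$, and let $u_1,\dots,u_{m-1}$ be the sums of the groups. Let $u_m$ be what remains of $u$.
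\end{proof}

In the next proof, the passage from midpoint convexity to convexity is taken from~\cite{KLL,JOW}, where it is based on~\cite{PR}.

\begin{lemma}\label{lem:subgrad}
Fix a brick $i$, a vector $\lambda\in\R^r$, and $e_0\in\Z^k$. Put
\[
\phi_i(e)=\min\{f_i(y_i)+\sca{\lambda}{C_iy_i} : y_i\in\Z^{2k},\ D_iy_i=e\}.
\]
Then the finite system of inequalities
\begin{equation}\label{eq:system}
\sca{\pi}{e}\le\phi_i(e_0+e)-\phi_i(e_0)\qquad\text{for all } e\in M\Z^k\text{ with }\|e\|\le\Delta M^k
\end{equation}
has a solution $\pi\in\R^k$. Every solution satisfies the same inequality for all $e\in M\Z^k$.
\end{lemma}
\begin{proof}
Write $\psi(e)=\phi_i(e_0+e)-\phi_i(e_0)$, which is finite by (N1). Let $e,d\in M_0\Z^k$, and let $y,y'$ attain $\phi_i(e_0+e-d)$ and $\phi_i(e_0+e+d)$. Lemma~\ref{lem:split} gives $w\cf y'-y$ with $D_iw=d$. By \eqref{eq:exch},
\begin{equation}\label{eq:mid}
2\psi(e)\le\psi(e-d)+\psi(e+d).
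\end{equation}

Suppose that \eqref{eq:system} has no solution. By Farkas' lemma there is a convex combination $0=\sum_j\mu_je_j$ of points $e_j\in M\Z^k$ with $\sum_j\mu_j\psi(e_j)<0$. Passing to a basic solution, we may assume that the $e_j$ are the vertices of a simplex $T$. Let $\alpha$ be the affine function on $T$ that agrees with $\psi$ at the vertices. Then $\alpha(0)<0=\psi(0)$, so $\psi-\alpha$ has a positive maximum on $T\cap M_0\Z^k$. Let $z$ be the lexicographically largest maximizer. It is not a vertex of $T$.

We find a nonzero $d\in M_0\Z^k$ with $z\pm d\in T$. If the barycentric coordinates of $z$ at two vertices $e_j,e_l$ are at least $1/(2k)$, take $d=(e_j-e_l)/(2k)$. Otherwise, since there are at most $k+1$ vertices, the coordinate at some $e_j$ exceeds $1/2$, and we take $d=z-e_j$. By \eqref{eq:mid}, both $z+d$ and $z-d$ are maximizers. One of them is lexicographically larger than $z$, a contradiction.

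Now let $\pi$ satisfy \eqref{eq:system} and let $e\in M\Z^k$. Let $y$ and $y'$ attain $\phi_i(e_0)$ and $\phi_i(e_0+e)$. Decompose $y'-y$ conformally into signed unit vectors. By the pigeonhole principle applied to prefix sums, any $M^k$ of them contain a nonempty subcollection whose sum is mapped into $M\Z^k$ by $D_i$. Removing such subcollections repeatedly gives a conformal decomposition $y'-y=\sum_ju_j$ with $D_iu_j\in M\Z^k$ and $\|D_iu_j\|\le\Delta M^k$. By \eqref{eq:super},
\[
\psi(e)\ge\textstyle\sum_j\psi(D_iu_j)\ge\sum_j\sca{\pi}{D_iu_j}=\sca{\pi}{e}.\qedhere
\]
\end{proof}

\subsection{Lagrangian cuts}

Call a finite set $U$ of integer vectors \emph{closed} if $Du$ is the same for all $u\in U$, and if $u+w\in U$ whenever $u,u'\in U$ and $w\cf u'-u$ is an integer vector with $Dw=0$. The next lemma uses the standard vertex argument for vector balancing, see~\cite{BG}.

\begin{lemma}[Balancing Lemma]\label{lem:balance}
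Let $U$ be closed and let $u$ be a sum of $m$ elements of $U$, with repetitions allowed. Then $u=u_1+\dots+u_m$ for some $u_j\in U$ with $\|Cu_j-Cu/m\|\le r^2\gamma$ for all $j$. The same holds for a single brick, with $C_i,D_i$ in place of $C,D$.
\end{lemma}
\begin{proof}
Choose the representation that minimizes $\sum_j\|Cu_j\|_2^2$. Fix $j\ne l$, and decompose $u_l-u_j$ conformally into Graver elements $v_1,\dots,v_t$ of $D$. The polytope
\[
\bigl\{\nu\in[0,1]^t : \textstyle\sum_s\nu_sCv_s=\tfrac12C(u_l-u_j)\bigr\}
\]
is nonempty, and a vertex of it has at most $r$ fractional coordinates. Rounding these to the nearest integer selects a subset of the $v_s$ whose sum $w$ satisfies $\|C(u_l-u_j)-2Cw\|\le r\gamma$.

Both $u_j+w$ and $u_l-w$ belong to $U$, and they have the same sum as $u_j$ and $u_l$. By minimality and the parallelogram law,
\[
\|C(u_l-u_j)\|_2\le\|C(u_l-u_j)-2Cw\|_2\le r^{3/2}\gamma.
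\]
So any two of the vectors $Cu_j$ are within distance $r^2\gamma$, and each is within this distance of their mean.
\end{proof}

For $\lambda\in\R^r$ and $x\in\Z^p$, define
\[
\ell_\lambda(x)=\min\{f(y)+\sca{\lambda}{Cy-a} : y\in Y(x)\},
\]
and let $Y_\lambda(x)$ be the set of minimizers. This set is a product of one set for each brick. By \eqref{eq:exch}, it is closed, and so is each factor. We say that $\lambda$ is a \emph{price for $x$} if
\[
a\in\conv\{Cy : y\in Y_\lambda(x)\}.
\]
We say that $g\in\R^p$ is a \emph{subgradient of $\ell_\lambda$ at $x$} if $\ell_\lambda(x+h)\ge\ell_\lambda(x)+\sca{g}{h}$ for all $h\in M\Z^p$.

\begin{lemma}[Cut Lemma]\label{lem:cut}
Let $x\in\Z^p$ satisfy $x\equiv x^\star\pmod{NM}$ and $x\ne x^\star$. Let $\lambda$ be a price for $x$, and let $g$ be a subgradient of $\ell_\lambda$ at $x$. Then $\sca{g}{x^\star-x}<0$.
\end{lemma}
\begin{proof}
The vector $a$ is a convex combination of vectors $Cy$ with $y\in Y_\lambda(x)$. The coefficients can be taken rational, so $a$ is the mean of a finite collection of such vectors. Lemma~\ref{lem:balance} then gives $y\in Y_\lambda(x)$ with $\|Cy-a\|\le r^2\gamma$.

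Let $(x^\star,y^\star)$ be an optimal solution, and put
\[
u=y^\star-y,\qquad h=(x^\star-x)/N\in M\Z^p\setminus\{0\}.
\]
Then $Du=N\cdot(-Ah)$ and $\|Cu\|\le r^2\gamma$. Let $U$ be the set of integer vectors $v\cf u$ with $Dv=-Ah$. This set is closed, and by Lemma~\ref{lem:split} the vector $u$ is a sum of $N$ of its elements. By Lemma~\ref{lem:balance}, there is a conformal decomposition $u=u_1+\dots+u_N$ with
\[
Du_j=-Ah\qquad\text{and}\qquad\|Cu_j\|\le2r^2\gamma\le\beta\qquad\text{for all }j.
\]
Apply Lemma~\ref{lem:zero} to the vectors $Cu_j$. We obtain a set of $q\ge1$ terms whose sum $w$ satisfies
\[
w\cf y^\star-y,\qquad Dw=-qAh,\qquad Cw=0.
\]

The pair $(x^\star-qh,\,y^\star-w)$ is a solution whose global part differs from $x^\star$. By (N3), we have $f(y^\star-w)>f(y^\star)$. Hence $f(y+w)<f(y)$ by \eqref{eq:exch}. Since $y+w\in Y(x+qh)$ and $C(y+w)=Cy$, it follows that
\[
\ell_\lambda(x)+q\sca{g}{h}\le\ell_\lambda(x+qh)\le f(y+w)+\sca{\lambda}{Cy-a}<\ell_\lambda(x).
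\]
So $\sca{g}{h}<0$, as required.
\end{proof}

\subsection{Searching with cuts}

Our cuts are available only at lattice points, and they do not come from a function minimized by $x^\star$. We therefore state the search procedure in terms of cuts alone. It is a variant of known cutting-plane methods for convex integer minimization, see~\cite{OWW,DER}.

\begin{lemma}\label{lem:search}
Let $K\subseteq[-\rho,\rho]^d$, with $\rho\ge2$, be a polytope given by rational inequalities. Suppose an oracle returns a vector $g(z)\in\Z^d$ for each $z\in K\cap\Z^d$. Let $\sigma$ bound the encoding lengths of $K$, of $\rho$, and of each answer. Call $z^\star\in K\cap\Z^d$ \emph{stable} if $\sca{g(z)}{z^\star-z}<0$ for all other $z\in K\cap\Z^d$. There is an algorithm that makes $(d+1)^{\Oh(d)}\log\rho$ queries, takes time $(d+1)^{\Oh(d)}\sigma^{\Oh(1)}$ otherwise, and queries every stable point.
\end{lemma}
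\begin{proof}
We make one run for each residue class of $\Z^d$ modulo $d+1$. Let $X$ be the set of points $z'\in K$ of this class that satisfy $\sca{g(z)}{z'-z}\le-1$ for all points $z$ queried so far in the run. A stable point of the class stays in $X$ until it is queried. We can optimize linear functions over $X$ by Kannan's algorithm. While $X$ is nonempty, we repeat the following round.

Pick $z_0\in X$. Given $z_0,\dots,z_{j-1}$, compute a basis of the linear functionals that are constant on these points, and look in it for a functional $c_j$ that is not constant on $X$. If there is one, choose $z_j\in X$ maximizing $|c_j(z_j-z_0)|$. The process stops with a simplex $T=\conv\{z_0,\dots,z_t\}$, where $t=\dim\conv X$. Then query
\[
z=z_0+\frac{1}{d+1}\sum_{j=1}^t(z_j-z_0).
\]
This point is integral, because the $z_j$ are congruent modulo $d+1$. It lies in $T\subseteq K$, and all its barycentric coordinates are at least $1/(d+1)$.

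If $t=0$, then $X$ becomes empty. Let $t\ge1$. The matrix with entries $c_j(z_l-z_0)$ is triangular, and $X$ lies in the box given by $|c_j(\,\cdot-z_0)|\le|c_j(z_j-z_0)|$ in its affine hull. So the $t$-dimensional volume of $\conv X$ is at most $2^t\,t!$ times that of $T$. Let $z_j$ be a vertex of $T$ minimizing $\sca{g(z)}{\cdot}$. The simplex $z+(T-z_j)/(d+1)$ is contained in $T$, and $\sca{g(z)}{\cdot-z}\ge0$ holds on it. It is therefore disjoint from the convex hull of the new set $X$. Thus each round removes at least a fraction $(d+1)^{-\Oh(d)}$ of the volume of $\conv X$.

A $t$-dimensional lattice polytope in $[-\rho,\rho]^d$ has volume between $1/t!$ and $(2\rho\sqrt d)^t$. So the dimension drops after $(d+1)^{\Oh(d)}\log\rho$ rounds. Each round solves $\Oh(d^2)$ integer programs in $d$ variables, whose numbers have bitsize $(d\sigma)^{\Oh(1)}$.
\end{proof}

By a \emph{small program} we mean the minimization of a rational separable convex function $\psi$ over the integer points of a polytope in $\R^{2k}$ on which $\psi$ is finite. Small programs can be solved in time $k^{\Oh(k)}$ times a polynomial in the bitsize of the data. To see this, scale $\psi$ to integer values, make its minimizer $z^\star$ unique by a lexicographic perturbation, and let $g(z)$ consist of one-sided increments of $\psi$ at $z$. Then $\sca{g(z)}{z^\star-z}\le\psi(z^\star)-\psi(z)<0$ for $z\ne z^\star$, so Lemma~\ref{lem:search} queries $z^\star$.

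\subsection{Algorithm for 4-block integer programming}

It remains to compute the cuts and to solve the program for fixed $x$.

\begin{lemma}\label{lem:oracle}
Given $x\in\Z^p$ with $\|x\|\le R$, one can compute the following in time $2^{(k\Delta)^{\Oh(k)}}nL^{\Oh(1)}$:
\begin{itemize}
\item a price $\lambda$ for $x$, points $y^0,\dots,y^r\in Y_\lambda(x)$, and convex coefficients $\mu_0,\dots,\mu_r$ of bitsize $L^{\Oh(1)}$ with $\sum_j\mu_jCy^j=a$;
\item a rational subgradient $g$ of $\ell_\lambda$ at $x$, of bitsize $2^{(k\Delta)^{\Oh(k)}}L^{\Oh(1)}$.
\end{itemize}
\end{lemma}
\begin{proof}
Consider the following linear program in the $r+1$ variables $\eta,\lambda$:
\[
\text{maximize }\eta\quad\text{subject to}\quad\eta\le f(y)+\sca{\lambda}{Cy-a}\quad\text{for all }y\in Y(x).
\]
It is feasible by (N1) and bounded by (N2). Each inequality has bitsize $L^{\Oh(1)}$, and separation amounts to solving one small program for each brick. So we can find an optimal pair $(\eta,\lambda)$ and a basic optimal dual solution. The latter consists of convex coefficients $\mu_j$ on at most $r+1$ points $y^j$, with $\sum_j\mu_j(Cy^j-a)=0$. By complementary slackness, these points belong to $Y_\lambda(x)$.

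In the notation of Lemma~\ref{lem:subgrad}, we have $\ell_\lambda(x)=\sum_i\phi_i(b_i-A_ix)-\sca{\lambda}{a}$. For each $i$, write down the system \eqref{eq:system} with $e_0=b_i-A_ix$. This takes $M^{\Oh(k^2)}$ small programs. The system defines a nonempty polytope, and we compute a vertex $\pi_i$ of it. By Lemma~\ref{lem:subgrad}, the vector $g=-\sum_iA_i^{\top}\pi_i$ is a subgradient.

Let $\delta$ be a common denominator of the entries of $\lambda$. By Cramer's rule, $\delta\cdot\bigl((k\Delta M^k)^k\bigr)!$ is a common denominator of the entries of all the $\pi_i$. This gives the bound on the bitsize of $g$.
\end{proof}

The next lemma follows the scheme of Cslovjecsek, Eisenbrand, Hunkenschr\"oder, Rohwedder, and Weismantel~\cite{CEHRW} for $n$-fold programs: a Lagrangian relaxation, a proximity bound, and dynamic programming.

\begin{lemma}\label{lem:eval}
Given $x$ and the output of Lemma~\ref{lem:oracle}, one can minimize $f(y)$ subject to $y\in Y(x)$ and $Cy=a$ in time $(r\gamma)^{\Oh(r^2)}nL^{\Oh(1)}$.
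\end{lemma}
\begin{proof}
We first apply the Shapley--Folkman argument. Start with $z_i=\sum_j\mu_jC_iy_i^j$, so that $\sum_iz_i=a$. Scan the bricks, adding each index to a set $F$ that is initially empty. Whenever $|F|=r+1$, find a basic solution of the feasible system
\[
\nu\ge0,\qquad\textstyle\sum_j\nu_{ij}=1\ \text{ for }i\in F,\qquad\sum_{i\in F}\sum_j\nu_{ij}C_iy_i^j=\sum_{i\in F}z_i,
\]
and reset $z_i=\sum_j\nu_{ij}C_iy^j_i$ for $i\in F$. There are $2r+1$ equations, so some $i\in F$ has only one nonzero coefficient. Remove this $i$ from $F$. The right-hand side is always a prefix sum of the initial vectors $z_i$ minus an integer vector, so the bitsizes stay in $L^{\Oh(1)}$.

At the end, $\sum_iz_i=a$ and $|F|\le r$. Every $z_i$ is a rational convex combination of the points $C_iy_i^j$, and it equals one of them if $i\notin F$. Apply Lemma~\ref{lem:balance} to the factors of $Y_\lambda(x)$ with indices in $F$. This shows that there exists $y'\in Y_\lambda(x)$ with $C_iy'_i=z_i$ for $i\notin F$ and $\|C_iy'_i-z_i\|\le r^2\gamma$ for $i\in F$. In particular, $\|Cy'-a\|\le r^3\gamma\le\beta$.

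Among the optimal solutions for this $x$, let $y$ be closest to $y'$ in the $\ell_1$-norm. Decompose $y-y'$ conformally into $m$ Graver elements of $D$. If $m\ge N$, then Lemma~\ref{lem:zero} gives a nonzero $w\cf y-y'$ with $Dw=0$ and $Cw=0$. As $y'\in Y_\lambda(x)$, we have $f(y'+w)\ge f(y')$. Then $f(y-w)\le f(y)$ by \eqref{eq:exch}, contradicting the choice of $y$. So $m<N$. Every Graver element is supported on one brick, and therefore
\[
\Bigl\|\sum_{l\le i}C_ly_l-\sum_{l\le i}z_l\Bigr\|\le W:=(N+r^3)\gamma\qquad\text{for all }i.
\]

We now run dynamic programming over $i=0,\dots,n$. The states for $i$ are the integer vectors within distance $W$ of $\sum_{l\le i}z_l$. The cost of a transition from a state $s$ for $i-1$ to a state $s'$ for $i$ is the optimum of the small program
\[
\min\{f_i(y_i) : D_iy_i=b_i-A_ix,\ C_iy_i=s'-s\}.
\]
A cheapest path from the state $0$ for $i=0$ to the state $a$ for $i=n$ gives an optimal solution. There are at most $n(2W+1)^{2r}=n(r\gamma)^{\Oh(r^2)}$ transitions, and the factor $k^{\Oh(k)}$ for each small program is at most $\gamma^{\Oh(1)}$.
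\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Bring the program to normal form. For each $\xi\in\{0,\dots,NM-1\}^p$, run the algorithm of Lemma~\ref{lem:search} on the polytope
\[
K=\{z\in\R^p : \|\xi+NMz\|\le R\}\subseteq[-R-1,R+1]^p.
\]
To answer a query $z$, apply Lemma~\ref{lem:oracle} to $x=\xi+NMz$ and return a positive integral multiple of the subgradient. For each queried $x$, also compute an optimal $y$ by Lemma~\ref{lem:eval}. Output the cheapest solution found.

For $\xi\equiv x^\star\pmod{NM}$, the point $(x^\star-\xi)/(NM)$ belongs to $K$ by (N3), and it is stable by Lemma~\ref{lem:cut}. Hence $x^\star$ is queried, and the output is optimal.

The total number of queries is $(NM)^p(p+1)^{\Oh(p)}L^{\Oh(1)}$. Each takes time $\bigl(2^{(k\Delta)^{\Oh(k)}}+(r\gamma)^{\Oh(r^2)}\bigr)nL^{\Oh(1)}$, and the remaining work of Lemma~\ref{lem:search} fits in the same total. Since $M^p=2^{p(k\Delta)^{\Oh(k)}}$ and $N^p=(r\gamma)^{\Oh(rp)}$, the claimed bound follows.
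\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AV} N. Alon and V. H. Vu. Anti-Hadamard matrices, coin weighing, threshold gates, and indecomposable hypergraphs. \emph{J. Combin. Theory Ser. A} 79, 1997.
\bibitem{BG} I. B\'ar\'any and V. S. Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra Appl.} 41, 1981.
\bibitem{CMZ} L. Chen, Y. Mao, and G. Zhang. Bounded integer programming in almost $N^{2d}$ time. arXiv:2610.25955, 2026.
\bibitem{CEHRW} J. Cslovjecsek, F. Eisenbrand, C. Hunkenschr\"oder, L. Rohwedder, and R. Weismantel. Block-structured integer and linear programming in strongly polynomial and near linear time. \emph{SODA}, 2021.
\bibitem{CKLPP} J. Cslovjecsek, M. Kouteck\'y, A. Lassota, M. Pilipczuk, and A. Polak. Parameterized algorithms for block-structured integer programs with large entries. \emph{TheoretiCS}, Article 15, 2025. arXiv:2311.01890.
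\bibitem{DER} D. Dadush, F. Eisenbrand, and T. Rothvoss. From approximate to exact integer programming. \emph{Math. Program.} 210, 2025.
\bibitem{EHK} F. Eisenbrand, C. Hunkenschr\"oder, and K.-M. Klein. Faster algorithms for integer programs with block structure. \emph{ICALP}, 2018.
\bibitem{ER} F. Eisenbrand and T. Rothvoss. A parameterized linear formulation of the integer hull. \emph{SODA}, 2026. arXiv:2501.02347.
\bibitem{EW} F. Eisenbrand and R. Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{ACM Trans. Algorithms} 16, 2020.
\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14, 1980.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HKW} R. Hemmecke, M. K\"oppe, and R. Weismantel. Graver basis and proximity techniques for block-structured separable convex integer minimization problems. \emph{Math. Program.} 145, 2014.
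\bibitem{IPZ} R. Impagliazzo, R. Paturi, and F. Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.
\bibitem{JKL} K. Jansen, K.-M. Klein, and A. Lassota. The double exponential runtime is tight for 2-stage stochastic ILPs. \emph{Math. Program.} 197, 2023.
\bibitem{JOW} K. Jansen, F. Ohnesorge, and C. Wambsganz. A fixed-parameter algorithm for 4-block integer programming. arXiv:2609.23711, 2026.
\bibitem{Kannan} R. Kannan. Minkowski's convex body theorem and integer programming. \emph{Math. Oper. Res.} 12, 1987.
\bibitem{KLL} M. Kouteck\'y, A. Lassota, and K. Ligthart. 4-block integer programming is in FPT. arXiv:2609.26746, 2026.
\bibitem{LL} A. Lassota and K. Ligthart. Solving 4-block integer linear programs faster using affine decompositions of the right-hand sides. \emph{IPCO}, 2026. arXiv:2601.23083.
\bibitem{Lig} K. Ligthart. Value functions of separable convex integer programs are periodically convex. arXiv:2606.30330, 2026.
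\bibitem{OWW} T. Oertel, C. Wagner, and R. Weismantel. Integer convex minimization by mixed integer linear optimization. \emph{Oper. Res. Lett.} 42, 2014.
\bibitem{PR} V. Powers and B. Reznick. A note on mediated simplices. \emph{J. Pure Appl. Algebra} 225, 2021.
\end{thebibliography}

\appendix
\section{Hardness of two-stage stochastic integer programming}

We prove Theorem~\ref{thm:lower}. The encoding of assignments by residues follows~\cite[Appendix~B]{CKLPP}. Replacing a large coefficient by a chain of digits, as in~\cite{JKL}, gains a factor of about $\Delta$ for each constraint. The next lemma gains a factor of $d\Delta$ for every three constraints. Hadamard-type matrices are used for a related purpose, the construction of ill-conditioned matrices with small entries, in~\cite{AV}.

\begin{lemma}\label{lem:mult}
Let $d$ be a power of two and let $0\le q<(d\Delta)^d$ be an integer. One can efficiently construct $3d-1$ linear equations in $4d$ nonnegative integer variables, with coefficients bounded by $\Delta$ in absolute value, such that the values of one designated variable over all solutions are exactly the nonnegative multiples of $q$.
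\end{lemma}
\begin{proof}
Let $H\in\{-1,1\}^{d\times d}$ be the Sylvester--Hadamard matrix, so that $H^{\top}H=dI$. Write $q=\sum_{j=1}^d\sigma_j(d\Delta)^{d-j}$ with digits $0\le\sigma_j<d\Delta$. Write each digit as $\sigma_j=\sum_{l=1}^d\sigma_{j,l}$ with integers $0\le\sigma_{j,l}\le\Delta$. Take variables $z,v,u^+,u^-\in\Z^d_{\ge0}$ and the equations
\begin{align*}
z_l&=z_1&&\text{for }l=2,\dots,d,\\
u^+-u^-&=Hv,\\
v_1&=\textstyle\sum_l\sigma_{1,l}z_l,\\
v_j&=\Delta\cdot\bigl(H^{\top}(u^+-u^-)\bigr)_{j-1}+\textstyle\sum_l\sigma_{j,l}z_l&&\text{for }j=2,\dots,d.
\end{align*}
They imply $v_1=\sigma_1z_1$ and $v_j=d\Delta\,v_{j-1}+\sigma_jz_1$, hence $v_d=qz_1$. Conversely, every integer $z_1\ge0$ extends to a solution. The designated variable is $v_d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a 3-SAT formula with $m\ge2$ variables, and associate the $j$th variable with the $j$th prime $q_j\le m^2$. Let $d$ be a power of two with $(d\Delta)^d>m^2$. We use one global variable $x\ge0$ and one brick for each clause.

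For each literal of a clause, say on the $j$th variable, the brick contains a copy of the system of Lemma~\ref{lem:mult} for $q_j$, with designated variable $v$. It also contains variables $t,\bar t\ge0$ and the equations
\[
t+\bar t=1,\qquad x=v+t.
\]
These can be satisfied exactly when $x\bmod q_j\in\{0,1\}$, and then $t=x\bmod q_j$. Represent the literal by $t$ if it is positive and by $\bar t$ otherwise. One more equation, with a nonnegative slack variable, says that the three representatives sum to at least $1$.

By the Chinese remainder theorem, the program is feasible if and only if the formula is satisfiable. In that case it has a solution with $x<\prod_jq_j$ and polynomial bitsize, so finite bounds may be added. A brick has $12d+7$ variables and $9d+4$ equations, so it fits in a $k\times k$ block whenever $k\ge19d$.

We now choose the parameters, assuming that $m$ is large.
\begin{itemize}
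\item If $\Delta$ is fixed, let $d$ be the least power of two with $(d\Delta)^d>m^2$, and let $k=19d$.
\item If $k\ge19$ is fixed, let $d$ be the largest power of two with $19d\le k$, and let $\Delta$ be the least integer with $(d\Delta)^d>m^2$.
\end{itemize}
Put $\theta=d\Delta/2$. In both cases $\theta$ tends to infinity with $m$, so $k\Delta\le76\theta\le\theta^2$. By minimality, we have $\theta^{d/2}\le m^2$ in the first case and $\theta^d\le m^2$ in the second. As $k=19d$ in the first case and $k<38d$ in the second, in both cases
\[
(k\Delta)^k\le\theta^{2k}\le m^{152}.
\]
The program has size polynomial in that of the formula. An algorithm as in the statement would therefore decide 3-SAT in time $2^{m^{0.76}}$ times a polynomial, contradicting ETH.
\end{proof}

\end{document}
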